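\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\D}{\mathrm{d}}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Representing conditionally positive definite operators]
{A short proof of the representation theorem for conditionally positive definite operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jab{\l}o\'nski, Jung and Stochel proved that a bounded Hilbert space operator $T$ is conditionally positive definite if and only if the sequence $\{T^{*n}T^n\}$ has a representation of L\'evy--Khinchin type, and if and only if its second differences are the moments of a compactly supported semispectral measure on $[0,\infty)$. We prove their theorem, including uniqueness and the formulas relating the two representations, without appealing to the solution of any moment problem. The main step is a short induction on the degree of a polynomial. The theorems of Weierstrass and Riesz then supply the measure. The spectral radius estimates and the dilation representation follow as corollaries.
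\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
A bounded operator $T$ on a complex Hilbert space $\hh$ is called {\em conditionally positive definite} ({\em CPD}) if
\begin{align} \label{cpd}
\sum_{i,j=0}^k \|T^{i+j}h\|^2 \lambda_i \bar\lambda_j \Ge 0
\end{align}
whenever $h\in\hh$, $k\Ge 0$ and the complex numbers $\lambda_0,\ldots,\lambda_k$ add up to zero. Without the restriction on their sum, \eqref{cpd} is Lambert's criterion for subnormality \cite{Lam}. Stochel \cite{Sto} showed that the restricted condition still characterizes subnormality among contractions. In general it defines a larger class, which includes the $3$-isometries and the complete hypercontractions of order $2$ of Chavan and Sholapurkar \cite{CS}. Jab{\l}o\'nski, Jung and Stochel \cite{JJS} built the theory of this class on a representation theorem, stated below as Theorem~\ref{main}. It also underlies later work on weighted shifts \cite{JJLS} and on roots of subnormal operators \cite{JJPS}.

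The proof in \cite{JJS} treats one vector at a time. It starts from the L\'evy--Khinchin formula for scalar sequences \cite[Theorem~6.2.6]{BCR} and shows that the scalar measures are compactly supported and unique. It then places them on the half-line by the Stieltjes theorem and polarizes the three scalar parameters \cite[Theorems~2.2.5 and 3.1.1]{JJS}. The second representation is reached through a dilation \cite[Theorems~3.2.5 and 3.3.1]{JJS}.

The shortest earlier route known to us can be extracted from \cite[Propositions~2.2.9 and 3.1.4]{JJS}. One applies the Stieltjes theorem to the second differences of $\{\|T^nh\|^2\}$, bounds the supports of the resulting measures, and assembles them by Bisgaard's theorem \cite[Theorem~2]{Bis} (see also \cite[Section~3]{CEEZ}). This route, too, takes the existence of a measure from the moment problem on an unbounded set. Our aim is to show that neither the scalar moment theorems nor Bisgaard's theorem is needed.

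\subsection{Ideas and concise description}
Put $Q_0=Q_1=0$ and $Q_n(x)=\sum_{j=0}^{n-2}(n-j-1)x^j$ for $n\Ge 2$. The theorem we prove is \cite[Theorem~1.3.1]{JJS}, with the bound on the support from \cite[Theorem~3.2.5]{JJS} added.

\begin{thm} \label{main}
For $T\in\ogr{\hh}$, put $A=I-2T^*T+T^{*2}T^2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is CPD,
\item[(ii)] for some selfadjoint $B\in\ogr{\hh}$, some positive $C\in\ogr{\hh}$ and some compactly supported semispectral measure $F$ on $\rbb_+$ with $F(\{1\})=0$,
\begin{align} \label{LK}
T^{*n}T^n=I+nB+n^2C+\int_{\rbb_+}Q_n(x)\,F(\D x),\quad n\in\zbb_+,
\end{align}
\item[(iii)] for some compactly supported semispectral measure $M$ on $\rbb_+$,
\begin{align} \label{mom}
T^{*n}AT^n=\int_{\rbb_+}x^n\,M(\D x),\quad n\in\zbb_+.
\end{align}
\end{enumerate}
In this case $T$ determines $B$, $C$, $F$ and $M$ uniquely, $\supp M\subseteq[0,r(T)^2]$, and for all Borel sets $\varDelta\subseteq\rbb_+$,
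\begin{align} \label{link}
B=T^*T-I-\tfrac12M(\{1\}),\quad C=\tfrac12M(\{1\}),\quad F(\varDelta)=M(\varDelta\setminus\{1\}).
\end{align}
\end{thm}

\begin{rem}
The last formula in \eqref{link} is printed in \cite{JJS} as $F(\varDelta)=(1-\chi_{\varDelta}(1))M(\varDelta)$. Read literally, this gives $F(\rbb_+)=0$, which fails for $T=0$, where $F=M=\delta_0I$. The proof of \cite[Theorem~3.2.5]{JJS} sets $M=F+2\delta_1C$, so \eqref{link} is the intended statement. \hfill$\diamondsuit$
\end{rem}

Here is the idea. Let $\varLambda$ be the linear map on polynomials that sends $X^n$ to $T^{*n}AT^n$. Condition (i) says that $\varLambda$ is positive on squares. To obtain (iii), we need it to be positive on every polynomial that is positive on $[0,r(T)^2]$. We get there by removing the roots of such a polynomial one at a time. Only a real root $t>r(T)^2$ causes any difficulty. Multiplying by $t-X$ once more turns the offending factor into a square, and gives $T^*YT\Le tY$ for the operator $Y$ whose positivity is in question. Iterating this inequality yields $Y\Ge0$. This one step both produces the positivity and locates the support.

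The ingredients have a history. The map $\varLambda$ comes from Agler's hereditary calculus \cite{Ag}. It appears in \cite[Theorem~4.1.2]{JJS}, where its positivity and continuity are deduced from the representation; we argue in the opposite order. Lemma~\ref{squares} is essentially part of \cite[Proposition~3.1.4]{JJS}, here with a direct proof. Factoring a polynomial that is positive on an interval is the device used for the spectral theorem in \cite[\S106]{RN}, and the iteration is the usual argument for Stein's inequality \cite{Ste}. The passage from a positive map to a semispectral measure is standard \cite{SzN}, \cite[Chapter~4]{Pau}, and we write it out. Maserick and Szafraniec \cite{MS} earlier compared notions of positive definiteness by elementary means, without integral representations. Our contribution is the induction in Theorem~\ref{key} and the proof that results from it.

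Section~\ref{Sec2} establishes the positivity of $\varLambda$, and Subsection~\ref{Sec3.1} completes the proof of Theorem~\ref{main}. Subsection~\ref{Sec3.2}, which that proof does not use, recovers the accompanying statements of \cite{JJS} on spectral radii and dilations.

\subsection{Notation and terminology}
We write $\zbb_+=\{0,1,2,\ldots\}$ and $\rbb_+=[0,\infty)$, and $\delta_x$ is the unit mass at $x$. The bounded operators on $\hh$ form the algebra $\ogr{\hh}$, and $r(T)$ is the spectral radius of $T$. The case $\hh=\{0\}$ is trivial and is excluded. For $q\in\cbb[X]$, we denote by $|q|^2$ the real polynomial whose value at $x\in\rbb$ is $|q(x)|^2$.

A {\em semispectral measure} on $\rbb_+$ assigns to each Borel set $\varDelta$ a positive operator $M(\varDelta)\in\ogr{\hh}$ so that $\is{M(\cdot)h}{h}$ is a measure for every $h\in\hh$. We do not require $M(\rbb_+)=I$. If $M$ has compact support and $\varphi$ is continuous, then $\int\varphi\,\D M$ is the operator with quadratic form $h\mapsto\int\varphi(x)\is{M(\D x)h}{h}$.

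The proof of Theorem~\ref{main} uses four textbook results. Three are the fundamental theorem of algebra, the formula $r(T)=\lim_n\|T^n\|^{1/n}$ and the Weierstrass approximation theorem. The fourth is the Riesz theorem \cite[Theorems~2.14 and 6.19]{Rud}: if $J\subseteq\rbb$ is compact, then each bounded linear functional $\ell$ on $C(J)$ is integration against a unique complex Borel measure, which has total variation $\|\ell\|$ and is positive if $\ell$ is.

\section{Positivity of the hereditary calculus} \label{Sec2}
\subsection{Squares}
Fix $T\in\ogr{\hh}$, let $A$ be as in Theorem~\ref{main}, and put $J=[0,r(T)^2]$. Define linear maps $\varTheta,\varLambda\colon\cbb[X]\to\ogr{\hh}$ by
\begin{align*}
\varTheta(X^n)=T^{*n}T^n,\qquad \varLambda(X^n)=T^{*n}AT^n,\qquad n\in\zbb_+.
\end{align*}
Both send real polynomials to selfadjoint operators. Checking on monomials, we see that
\begin{align} \label{shift}
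\varLambda(p)=\varTheta\big((X-1)^2p\big),\qquad \varLambda(Xp)=T^*\varLambda(p)T,\qquad p\in\cbb[X].
\end{align}

\begin{lem} \label{squares}
$T$ is CPD if and only if $\varLambda(|q|^2)\Ge0$ for all $q\in\cbb[X]$.
\end{lem}

\begin{proof}
With $p=\sum_{i=0}^k\lambda_iX^i$, the left-hand side of \eqref{cpd} is $\is{\varTheta(|p|^2)h}{h}$. The $\lambda_i$ add up to zero exactly when $p=(X-1)q$ for some $q\in\cbb[X]$, and then $\varTheta(|p|^2)=\varLambda(|q|^2)$ by \eqref{shift}.
\end{proof}

\subsection{Positive polynomials}
The next result is the main step.

\begin{thm} \label{key}
If $T$ is CPD and $p\in\rbb[X]$ is strictly positive on $J$, then $\varLambda(p|q|^2)\Ge0$ for all $q\in\cbb[X]$. In particular, $\varLambda(p)\Ge0$.
\end{thm}

\begin{proof}
We use induction on $\deg p$, treating all $q$ at once. Lemma~\ref{squares} covers constant $p$. Otherwise $p$ has a root $t\in\cbb\setminus J$. In each case below, $p_1$ is a real polynomial of smaller degree that is strictly positive on $J$, so the induction hypothesis applies to it.

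{\sc Case 1.} $t\notin\rbb$. Write $p=|X-t|^2p_1$. Then
\begin{align*}
\varLambda(p|q|^2)=\varLambda\big(p_1|(X-t)q|^2\big)\Ge0.
\end{align*}

{\sc Case 2.} $t<0$. Write $p=(X+|t|)p_1$. Then $Z=\varLambda(p_1|q|^2)$ is positive, and by \eqref{shift},
\begin{align*}
\varLambda(p|q|^2)=T^*ZT+|t|Z\Ge0.
\end{align*}

{\sc Case 3.} $t>r(T)^2$. Write $p=(t-X)p_1$ and consider the selfadjoint operator $Y=\varLambda(p|q|^2)$. By \eqref{shift},
\begin{align*}
tY-T^*YT=\varLambda\big((t-X)p|q|^2\big)=\varLambda\big(p_1|(t-X)q|^2\big)\Ge0.
\end{align*}
Thus $Y\Ge t^{-1}T^*YT$, and iteration gives $Y\Ge t^{-n}T^{*n}YT^n$ for all $n$. The right-hand side has norm at most $t^{-n}\|T^n\|^2\|Y\|$, which tends to $0$ because $t>r(T)^2$. Hence $Y\Ge0$.
\end{proof}

\section{Representations} \label{Sec3}
\subsection{The semispectral representations} \label{Sec3.1}
We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
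(i)$\Rightarrow$(iii) Let $p\in\rbb[X]$ and $m>\max_J|p|$. Theorem~\ref{key}, applied to $m\pm p$, gives $-mA\Le\varLambda(p)\Le mA$. Hence $\|\varLambda(p)\|\Le\|A\|\max_J|p|$. For complex $p$ the same holds with $2\|A\|$ in place of $\|A\|$. So $\varLambda(p)$ depends only on $p|_J$, and by the Weierstrass theorem $\varLambda$ extends to a bounded linear map $C(J)\to\ogr{\hh}$. The extension is positive, since each nonnegative function in $C(J)$ is a uniform limit of real polynomials that are strictly positive on $J$.

For $f,g\in\hh$, the Riesz theorem gives a unique complex measure $\mu_{f,g}$ on $J$ with
\begin{align*}
\is{\varLambda(\varphi)f}{g}=\int_J\varphi\,\D\mu_{f,g},\quad\varphi\in C(J).
\end{align*}
By uniqueness, $\mu_{f,g}$ is sesquilinear in $(f,g)$. Its total variation is at most $2\|A\|\|f\|\|g\|$, and $\mu_{f,f}$ is positive. Therefore $\is{M(\varDelta)f}{g}=\mu_{f,g}(\varDelta\cap J)$ defines a semispectral measure $M$ supported in $J$. Taking $\varphi(x)=x^n$ gives \eqref{mom}.

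(iii)$\Rightarrow$(i) By linearity, $\varLambda(|q|^2)=\int|q|^2\,\D M\Ge0$ for all $q\in\cbb[X]$. Apply Lemma~\ref{squares}.

{\em Uniqueness of $M$.} Suppose that $M$ and $M'$ are both as in (iii). For each $h\in\hh$, the compactly supported measures $\is{M(\cdot)h}{h}$ and $\is{M'(\cdot)h}{h}$ agree on polynomials, so they are equal by the Weierstrass and Riesz theorems. Hence $M=M'$, and this measure is supported in $J$.

(ii)$\Leftrightarrow$(iii) Consider the pairs $(C,F)$ in which $C\Ge0$ and $F$ is a compactly supported semispectral measure on $\rbb_+$ with $F(\{1\})=0$. The formula $M=F+2\delta_1C$ maps them bijectively onto the compactly supported semispectral measures on $\rbb_+$. The inverse is given by the last two formulas in \eqref{link}.

Fix such a pair, the corresponding $M$, and $B\in\ogr{\hh}$. Two sequences coincide if and only if they agree at $n=0,1$ and have the same second differences $Z_{n+2}-2Z_{n+1}+Z_n$. The two sides of \eqref{LK} always agree at $n=0$, and they agree at $n=1$ exactly when $B=T^*T-I-C$. The second difference of the left-hand side is $T^{*n}AT^n$. Since $Q_{n+1}(x)-Q_n(x)=\sum_{0\Le j<n}x^j$, the second difference of the right-hand side is
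\begin{align*}
2C+\int_{\rbb_+}x^n\,F(\D x)=\int_{\rbb_+}x^n\,M(\D x).
\end{align*}
Thus \eqref{LK} holds if and only if $M$ satisfies \eqref{mom} and $B$ is the selfadjoint operator $T^*T-I-C$. This proves the equivalence and \eqref{link}. The uniqueness of $(B,C,F)$ now follows from that of $M$.
\end{proof}

\subsection{Spectral radius and dilation} \label{Sec3.2}
For a CPD operator $T$, we keep the notation $B$, $C$, $F$, $M$ of Theorem~\ref{main}. The first corollary gives the estimates in \cite[Theorem~3.1.1]{JJS}.

\begin{cor}
If $T$ is CPD, then
\begin{enumerate}
\item[(i)] $\supp F\subseteq[0,r(T)^2]$,
\item[(ii)] $r(T)\Ge1$ whenever $C\neq0$,
\item[(iii)] $r(T)^2=\max\supp F$ whenever $\supp F$ meets $[1,\infty)$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $M=F+2\delta_1C$ is supported in $J$, (i) and (ii) hold. For (iii), let $\vartheta=\max\supp F\Ge1$. On $[0,\vartheta]$ we have $0\Le Q_n\Le n^2\vartheta^n$, so \eqref{LK} yields
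\begin{align*}
\|T^n\|^2\Le\big(1+\|B\|+\|C\|+\|F(\rbb_+)\|\big)n^2\vartheta^n,\quad n\Ge1.
\end{align*}
Hence $r(T)^2\Le\vartheta$, and (i) gives the reverse inequality.
\end{proof}

The second corollary gives the dilation in \cite[Theorems~3.2.5 and 3.3.1]{JJS}. As there, we use Naimark's theorem \cite[Theorem~6.4]{Ml}: every semispectral measure has the form $R^*E(\cdot)R$, where $E$ is a spectral measure in a Hilbert space $\kk$ and $R\colon\hh\to\kk$ is a bounded operator.

\begin{cor}
$T$ is CPD if and only if there are a Hilbert space $\kk$, a bounded operator $R\colon\hh\to\kk$ and a positive $S\in\ogr{\kk}$ such that
\begin{align} \label{dil}
T^{*n}AT^n=R^*S^nR,\quad n\in\zbb_+.
\end{align}
One can arrange that the spaces $S^nR\hh$, $n\in\zbb_+$, span a dense subspace of $\kk$. Whenever they do, the spectrum of $S$ equals $\supp M$.
\end{cor}

\begin{proof}
If $T$ is CPD, write $M=R^*E(\cdot)R$ and put $S=\int_Jx\,E(\D x)$. Since $M$ is supported in $J$, \eqref{mom} becomes \eqref{dil}. We may replace $\kk$ by the closed span of the spaces $S^nR\hh$, which reduces $S$ and contains $R\hh$.

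Conversely, suppose that \eqref{dil} holds, and let $E_S$ be the spectral measure of $S$. Then $R^*E_S(\cdot)R$ satisfies \eqref{mom}, so $T$ is CPD and $M=R^*E_S(\cdot)R$. Thus $M(\varDelta)=0$ if and only if $E_S(\varDelta)R=0$, that is, if and only if $E_S(\varDelta)S^nR=0$ for all $n$. Under the density condition this means that $E_S(\varDelta)=0$. So $\supp M=\supp E_S$, which is the spectrum of $S$.
\end{proof}

\begin{rem}
Every polynomial can be written as $p=p(1)+p'(1)(X-1)+(X-1)^2q$. By \eqref{shift}, this gives the polynomial form of the representation in \cite[Theorem~3.2.5]{JJS}:
\begin{align*}
\varTheta(p)-p(1)I-p'(1)(T^*T-I)=\varLambda(q)=\int_{\rbb_+}q\,\D M=R^*q(S)R. \tag*{$\diamondsuit$}
\end{align*}
\end{rem}

\end{document}
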